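\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}{Definition}
\newtheorem{qstn}{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ass*}{Assertion}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ii}{\mathfrak{i}}

\begin{document}

\title[Ultrafilters and independent families]{Small ultrafilters and independent families\\ at strong limit cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be strongly inaccessible. We prove that a ${<}\kappa$-closed forcing which adds a subset of $\kappa$ destroys every uniform ultrafilter and every maximal independent family on $\kappa$. Hence $\uu(\kappa)=\ii(\kappa)=2^\kappa$ in the $\kappa$-Sacks product model, contrary to a published theorem of Fischer and Montoya. We also prove that $2^\kappa\le\uu(\kappa)^{++}$ when \textsf{GCH} holds below $\kappa$. Finally, if $\aleph_\omega$ is a strong limit then no maximal independent family, on any set, has cardinality in $[\aleph_\omega,2^{\aleph_\omega})$. We work in \textsf{ZFC}.
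\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\setcounter{subsection}{-1}
\subsection{Background}
A standard way to get a small maximal object on $\omega$ is to build it under \textsf{CH} and preserve it while adding reals. Baumgartner and Laver \cite{BL} showed that a selective ultrafilter still generates an ultrafilter after iterated Sacks forcing. Shelah's proof of the consistency of $\ii<\uu$ \cite{Shui} contains a maximal independent family which survives the same forcing.

Independent families also have a topological reading. An independent family of size $\lambda$ describes a dense subspace of the Cantor cube $2^\lambda$, and maximality says that this space is irresolvable: it has no two disjoint dense subsets. Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} showed that the cube of weight $2^\kappa$ always has such a subspace, even a submaximal one.

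\subsection{Passing to Strong Limits}
Below, inaccessible means strongly inaccessible.

\begin{defn}
A \emph{combination} of $\sF\subseteq\wp(D)$ is a set $D\cap\bigcap X\setminus\bigcup Y$ with $X,Y\subseteq\sF$ finite and disjoint. It \emph{mentions} the members of $X\cup Y$. The family $\sF$ is \emph{independent} if its combinations are nonempty, and \emph{uniform} if they have size $|D|$.

The cardinal $\ii(\kappa)$ is the least size of a family maximal among the uniform independent families on $\kappa$. The cardinal $\uu(\kappa)$ is the least size of a base of a uniform ultrafilter on $\kappa$.
\end{defn}

By diagonalization both cardinals exceed $\kappa$. One can force $\uu(\kappa)<2^\kappa$ at a supercompact $\kappa$ by adding a base generically; see \cite{BFFM}. Raghavan and Shelah \cite{RS} obtained this inequality at some regular cardinals which are not strong limits, and Garti, Gitik and Shelah \cite{GGS} obtained it at a strong limit $\aleph_\omega$.

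Our main concern is whether the preservation method works at an inaccessible. Can some ultrafilter or maximal independent family survive Kanamori's $\kappa$-Sacks forcing \cite{K80}, or another closed forcing which adds subsets of $\kappa$? For independent families the literature gives a positive answer.

\begin{ass*}[Fischer, Montoya \cite{FM}]
If $\kappa$ is measurable and $2^\kappa=\kappa^+$, then some maximal uniform independent family on $\kappa$ survives all $\kappa$-support products of $\kappa$-Sacks forcing. So these products can force $\ii(\kappa)=\kappa^+<2^\kappa$.
\end{ass*}

We show that the answer is negative, for both kinds of object, at every inaccessible and for every closed forcing. Remark \ref{error} locates an error in \cite{FM}.

\begin{thm*}[Theorem \ref{main}]
Let $\kappa$ be inaccessible and let $V[G]$ be a ${<}\kappa$-closed forcing extension with a new subset of $\kappa$. In $V[G]$, no uniform ultrafilter on $\kappa$ from $V$ generates an ultrafilter, and no uniform independent family on $\kappa$ from $V$ is maximal.
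\end{thm*}

There is also an obstruction in the style of Silver's theorem, which applies however the model was built.

\begin{thm*}[Theorem \ref{silver}]
Let $\kappa$ be inaccessible and $1\le n<\omega$. If $2^\xi\le\xi^{+n}$ for club many $\xi<\kappa$, then $2^\kappa\le\uu(\kappa)^{+(n+1)}\le(\ii(\kappa)^{\aleph_0})^{+(n+1)}$.
\end{thm*}

At singular strong limits we obtain the following.

\begin{thm*}[Theorems \ref{gap} and \ref{general}]
Let $\kappa$ be an uncountable strong limit of countable cofinality.
\begin{enumerate}
\item If $\kappa$ has the form $\aleph_{\delta+\omega}$, then no maximal independent family on any set has cardinality in $[\kappa,2^\kappa)$. In particular $\ii(\kappa)=2^\kappa$.
\item In every case $\ii(\kappa)\ge\min\{2^\kappa,\kappa^{+\omega_1}\}$.
\end{enumerate}
\end{thm*}

For families on $\kappa$ itself, more has been claimed. It is stated in \cite{GGS} that $\mathfrak d_\kappa\le\ii(\kappa)$ when $\cf(\kappa)=\omega$, and Shelah \cite{Shd} proved $\mathfrak d_\kappa=2^\kappa$ for singular strong limits. The proof of the first statement has a gap, described in Remark \ref{ggs}. We recover $\ii(\kappa)=2^\kappa$ only in the cases above. The assertion of (1) about arbitrary sets goes beyond those claims.

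\section{The Density Ideal}

This section collects the facts which connect independent families to ultrafilters. A set $X$ \emph{splits} $B$ if $B\cap X$ and $B\setminus X$ are both nonempty. An infinite independent family is maximal exactly when no set splits all its combinations. The letters $B,C$ will denote combinations.

\begin{defn}
Let $\sF$ be an infinite independent family on $D$. A set $N\subseteq D$ is \emph{null} if every $B$ contains some $C$ disjoint from $N$. Other sets are \emph{positive}, and ``a.e.'' means outside a null set. The family is \emph{densely maximal} if for every $X\subseteq D$, every $B$ contains some $C$ not split by $X$.
\end{defn}

The null sets form a proper ideal, the density ideal of \cite{Shui,FM}. If $\sF$ is densely maximal then every positive set contains a combination.

By the $\Delta$-system lemma, a disjoint family of combinations is countable. Call a set of combinations \emph{dense} if every combination contains one of them. If $\sA$ is a maximal disjoint subfamily of a dense set, then every combination meets a member of $\sA$ in a combination. So a set is null as soon as its intersection with each member of $\sA$ is null. We refer to definitions made separately on the members of such an $\sA$ as \emph{gluing}.

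To \emph{localize} to $B$ is to replace $D$ by $B$, and $\sF$ by the traces on $B$ of the members not mentioned in $B$. The new family has the same size, and its combinations are the old combinations contained in $B$. Localizing preserves dense maximality.

\begin{lem}[Kunen \cite{Ku}; see also \cite{EF}]\label{local}
Every infinite maximal independent family has a densely maximal localization.
\end{lem}
\begin{proof}
Otherwise, for densely many $B$ some $X_B\subseteq B$ splits every $C\subseteq B$. Gluing these sets gives a set which splits every combination.
\end{proof}

\begin{lem}\label{small}
Let $\kappa$ be an uncountable strong limit and let $\sF$ be maximal among the uniform independent families on $\kappa$. Then all sets of size ${<}\kappa$ are null, and $\sF$ is a maximal independent family.
\end{lem}
\begin{proof}
Let $|E|<\kappa$ and let $B$ be given. Since $2^{|E|}<\kappa<|\sF|$, two members $A\ne A'$ of $\sF$ not mentioned in $B$ have the same trace on $E$. Then $B\cap A\setminus A'$ misses $E$.

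For any $X$ there is a $B$ such that $B\cap X$ or $B\setminus X$ has size ${<}\kappa$. Shrinking $B$ to miss that set gives a combination not split by $X$.
\end{proof}

\begin{lem}\label{base}
Let $\sF$ be densely maximal on $D$ and let $X\subseteq D$. There are countable unions of combinations $O_0\subseteq D\setminus X$ and $O_1\subseteq X$ with $D\setminus(O_0\cup O_1)$ null. Consequently $\uu(\kappa)\le\ii(\kappa)^{\aleph_0}$ for every uncountable strong limit $\kappa$.
\end{lem}
\begin{proof}
Take a maximal disjoint family of combinations not split by $X$. For the last statement, localize a witness to $\ii(\kappa)$ by Lemmas \ref{local} and \ref{small}, and take an ultrafilter containing no null set. It is uniform, and for each $X$ it contains $O_0$ or $O_1$.
\end{proof}

\section{Inaccessible Cardinals}

In this section $\kappa$ is inaccessible. An ultrafilter $U$ on $\kappa$ is \emph{regular} if there are $K_i\in U$, for $i<\kappa$, such that each point lies in $K_i$ for only finitely many $i$. We write $f_*U=\{X:f^{-1}[X]\in U\}$. The $f$-images of the members of a base of $U$ form a base of $f_*U$.

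We first reduce to two kinds of ultrafilter. The descent argument is of the kind used by Kanamori \cite{K76}. Wu \cite{Wu} uses a similar dichotomy to bound characters at $\aleph_\omega$.

\begin{lem}\label{dich}
If $U$ is a uniform ultrafilter on $\kappa$, then either $U$ is regular or $f_*U$ contains every club for some $f:\kappa\to\kappa$.
\end{lem}
\begin{proof}
For a club $E$ containing $0$ let $f_E(\xi)=\max(E\cap(\xi+1))$. Suppose that each $(f_E)_*U$ omits some club. Then we can build decreasing clubs $\langle E_i:i<\kappa\rangle$ containing $0$, taking intersections at limits, such that
$$K_i=\{\xi:f_{E_i}(\xi)\notin E_{i+1}\}\in U.$$
For fixed $\xi$ the ordinals $f_{E_i}(\xi)$ are nonincreasing in $i$, and they drop from $i$ to $i+1$ whenever $\xi\in K_i$. So this happens only finitely often.
\end{proof}

In each case we turn points of ${}^\kappa2$ into subsets of $\kappa$ by a suitable coloring.

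\begin{lem}\label{reg}
Let $U$ be regular. There are disjoint finite sets $H^0_\xi,H^1_\xi\subseteq{}^{<\kappa}2$, for $\xi<\kappa$, such that $H^0_\xi\cup H^1_\xi$ is an antichain and, for every $\alpha<\kappa$ and every infinite $W\subseteq{}^\alpha2$,
$$\{\xi:W\text{ meets both }H^0_\xi\text{ and }H^1_\xi\}\in U.$$
Moreover every base of $U$ has size $2^\kappa$.
\end{lem}
\begin{proof}
Let $\langle K_i:i<\kappa\rangle$ witness regularity. List as $\langle W_i:i<\kappa\rangle$ the countably infinite subsets of levels of ${}^{<\kappa}2$. Fix $\xi$ and go through the finitely many $i$ with $\xi\in K_i$, in nonincreasing order of the level of $W_i$. From each $W_i$ choose two nodes which are not initial segments, proper or not, of nodes chosen earlier. Only finitely many nodes are excluded, so this is possible. Put one in $H^0_\xi$ and the other in $H^1_\xi$. This proves the first statement.

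For $x\in{}^\kappa2$ put
\begin{equation}\label{Y}
Y_x=\{\xi:x\text{ extends a node of }H^1_\xi\}.
\end{equation}
Suppose $U$ has a base of size ${<}2^\kappa$. Then there are $A\in U$ and a countably infinite $Z\subseteq{}^\kappa2$ such that either $A\subseteq Y_x$ for all $x\in Z$, or $A\cap Y_x=\emptyset$ for all $x\in Z$. For large $\alpha$ the set $W=\{x\restriction\alpha:x\in Z\}$ is infinite. Choose $\xi\in A$ such that $W$ meets $H^0_\xi$ and $H^1_\xi$. Then $\xi\in Y_x$ for some but not all $x\in Z$, a contradiction.
\end{proof}

\begin{defn}
Let $\xi$ be an infinite strong limit cardinal. An \emph{embedding} is a map $s\mapsto t_s$ from ${}^{<\xi}2$ to itself which preserves proper extension and incompatibility. It extends to an injection of ${}^\xi2$ into itself by taking unions. The range of such an injection is called \emph{perfect}.
\end{defn}

\begin{lem}\label{bern}
For each infinite strong limit $\xi$ there is $c_\xi:{}^\xi2\to2$ which is constant on no perfect set.
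\end{lem}
\begin{proof}
This is Bernstein's construction. There are at most $\xi^\xi=2^\xi$ perfect sets, each of size $2^\xi$. List them, and in each give opposite colors to two points not yet colored.
\end{proof}

\begin{thm}\label{main}
Let $V[G]$ be a ${<}\kappa$-closed forcing extension with a new subset of $\kappa$. Then in $V[G]$:
\begin{enumerate}
\item no uniform ultrafilter on $\kappa$ from $V$ generates an ultrafilter;
\item no family from $V$ is maximal among the uniform independent families on $\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a name $\dot x$ and $p_0\in G$ forcing $\dot x\in{}^\kappa2\setminus V$, and let $x=\dot x^G$. By closure, every proper initial segment of $\dot x$ is forced to lie in $V$. For $p\le p_0$ let
$$T_p=\{t\in{}^{<\kappa}2:\text{some }q\le p\text{ forces }t\subseteq\dot x\}.$$
We claim that, in $V$, the $\xi$th level of $T_p$ contains a perfect set for club many $\xi$.

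To see this, choose conditions $p_s\le p$ and nodes $t_s$, for $s\in{}^{<\kappa}2$, with $p_s\Vdash t_s\subseteq\dot x$. Since $\dot x$ is forced to be new, $p_s$ has two extensions $p_{s^\frown0},p_{s^\frown1}$ which force incompatible extensions $t_{s^\frown0},t_{s^\frown1}$ of $t_s$ into $\dot x$. For $s$ of limit length let $t_s$ be the union of the earlier nodes, and let $p_s$ be a lower bound of the earlier conditions. As $\kappa$ is inaccessible, club many $\xi$ are strong limit cardinals such that $t_s\in{}^{<\xi}2$ for all $s\in{}^{<\xi}2$. For such $\xi$ the set $\{t_s:s\in{}^\xi2\}\subseteq T_p$ is perfect. This proves the claim.

(1) If $U$ generates an ultrafilter in $V[G]$, then so does $f_*U$ for each $f\in V$. So by Lemma \ref{dich} we may assume that in $V$ either $U$ is regular or $U$ contains every club.

If $U$ is regular, let $Y=Y_x$ as in \eqref{Y}, using sets $H^\varepsilon_\xi$ chosen in $V$. Given $A\in U$ and $p\le p_0$, the tree $T_p$ has an infinite level. So for some $\xi\in A$ it meets both $H^0_\xi$ and $H^1_\xi$.

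If $U$ contains every club, let $Y$ be the set of infinite strong limits $\xi$ with $c_\xi(x\restriction\xi)=1$, using colorings chosen in $V$ by Lemma \ref{bern}. Given $A\in U$ and $p\le p_0$, the set $A$ is stationary in $V$. So for some $\xi\in A$ the function $c_\xi$ takes both values on the $\xi$th level of $T_p$.

In both cases one extension of $p$ forces $\xi\in\dot Y$ and another forces $\xi\notin\dot Y$. By genericity $Y$ splits every $A\in U$.

(2) Suppose $\sF\in V$ is maximal in $V[G]$. There $\kappa$ is still inaccessible, so Lemmas \ref{local} and \ref{small} give a densely maximal localization $\sF_0$, on a set $D$ of size $\kappa$, for which all smaller sets are null. Both $\sF_0$ and $D$ belong to $V$, and being null is absolute. In $V$ choose an ultrafilter $U$ on $D$ containing no null set. It is uniform.

Given $X\subseteq D$ in $V[G]$, take $O_0,O_1$ from Lemma \ref{base}. The forcing adds no countable sequences, so these sets are in $V$, and one of them is in $U$. Thus $U$ generates an ultrafilter, contradicting (1).
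\end{proof}

\begin{cor}\label{sacks}
Assume $2^\kappa=\kappa^+<\chi=\chi^\kappa$. The $\kappa$-support product of $\chi$ copies of $\kappa$-Sacks forcing forces $\uu(\kappa)=\ii(\kappa)=2^\kappa=\chi$.
\end{cor}
\begin{proof}
The product is ${<}\kappa$-closed and $\kappa^{++}$-c.c., preserves cardinals and forces $2^\kappa=\chi$ \cite{K80}. By the chain condition, any family of fewer than $\chi$ subsets of $\kappa$ belongs to $V[G\restriction S]$ for some $S\in V$ of size ${<}\chi$. That model has no new sequences of length ${<}\kappa$ from $V$, so the product over $\chi\setminus S$ is still ${<}\kappa$-closed there. It adds a subset of $\kappa$. By Theorem \ref{main} over $V[G\restriction S]$, the family is neither a base of a uniform ultrafilter nor a maximal uniform independent family in $V[G]$.
\end{proof}

\begin{remark}\label{error}
The argument of \cite{FM} fixes a normal measure $U$ and a generic family $\sF$. It asserts that any $\kappa$ null sets outside $U$ are contained, modulo bounded sets, in a single null set. This fails for every infinite uniform independent family. As Bahrke and Trang observe \cite{BT}, the atoms of a countably infinite subfamily partition $\kappa$ into at most $2^{\aleph_0}$ null sets. All but one are outside $U$. Since $2^{\aleph_0}<\kappa$, the assertion would cover $\kappa$ by two null sets and a bounded set. Some combination would then be bounded.
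\end{remark}

The next proof counts eventually different functions in an ultraproduct, a method used by Benda and Ketonen \cite{BK}. A small base lets us make many comparisons hold on one set.

\begin{thm}\label{silver}
Let $1\le n<\omega$ and suppose $2^\xi\le\xi^{+n}$ for club many cardinals $\xi<\kappa$. Then $2^\kappa\le\uu(\kappa)^{+(n+1)}\le(\ii(\kappa)^{\aleph_0})^{+(n+1)}$.
\end{thm}
\begin{proof}
The second inequality is Lemma \ref{base}. Let $\lambda=\uu(\kappa)$ and suppose $2^\kappa\ge\lambda^{+(n+2)}$. By Lemmas \ref{dich} and \ref{reg}, some ultrafilter $U$ containing every club has a base of size $\lambda$. For $Z\subseteq{}^\kappa2$ write $Z(\xi)=\{x\restriction\xi:x\in Z\}$.

Suppose $\mu>\lambda$ is regular and $|Z|>\mu$. We find $Z'\subseteq Z$ of size $\mu$ with
$$\{\xi:|Z'(\xi)|<|Z(\xi)|\}\in U.$$
Let $<_\xi$ well-order $Z(\xi)$ in type $|Z(\xi)|$. Put $x\prec y$ if $\{\xi:x\restriction\xi<_\xi y\restriction\xi\}\in U$. This is a linear order on $Z$, as $U$ is uniform. Some $y$ has at least $\mu$ predecessors: otherwise any subset of size $\mu$ would be cofinal, giving $|Z|\le\mu$. For a set $Z'$ of $\mu$ predecessors, the same member $A$ of the base witnesses $x\prec y$. For $\xi\in A$ the set $Z'(\xi)$ lies in a proper initial segment of $<_\xi$, as required.

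Start from ${}^\kappa2$ and apply this with $\mu=\lambda^{+(n+1)},\dots,\lambda^+$. After these $n+1$ steps we have a set $Z$ of size $\lambda^+$ with $\{\xi:|Z(\xi)|<|\xi|\}\in U$. Choose distinct $x_\alpha\in Z$ for $\alpha<\kappa$. For club many $\xi$ the restrictions $x_\alpha\restriction\xi$, for $\alpha<\xi$, are distinct. This club is in $U$, a contradiction.
\end{proof}

For example, if $\kappa$ is not Mahlo then it has a club of singular strong limits. So the singular cardinal hypothesis gives $2^\kappa\le\uu(\kappa)^{++}$ for such $\kappa$. We have not been able to remove the two successors.

\begin{qstn}
If \textsf{GCH} holds below an inaccessible $\kappa$, is $\uu(\kappa)=2^\kappa$?
\end{qstn}

\section{Singular Cardinals}

Now let $\kappa$ be a strong limit which is the supremum of increasing infinite cardinals $\langle\kappa_k:k<\omega\rangle$. Then $\kappa^{\aleph_0}=2^\kappa$, so the inequality of Lemma \ref{base} gives nothing. We work with the null sets directly. Until Theorem \ref{gap}, $\sF$ is a densely maximal family on an arbitrary set $D$, and
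$$\kappa\le\lambda=|\sF|<2^\kappa.$$

\begin{defn}
For regular $\theta$, a function $g$ into $\theta$ is \emph{diffuse} if $\{\xi:g(\xi)<\gamma\}$ is null for all $\gamma<\theta$.
\end{defn}

\begin{lem}\label{coinit}
After localizing, one of the following holds.
\begin{enumerate}
\item[(a)] Countable unions of null sets are null.
\item[(b)] There are an infinite regular $\nu$ and diffuse $n_\alpha:D\to\omega$, for $\alpha<\nu$, with $n_\beta<n_\alpha$ a.e.\ whenever $\alpha<\beta$, such that for every diffuse $m:D\to\omega$ and every $B$ there are $\alpha$ and $C\subseteq B$ with $n_\alpha\le m$ on $C$.
\end{enumerate}
In case \textup{(b)}, if $\nu>\omega$ then each diffuse $m$ satisfies $n_\alpha\le m$ a.e.\ for all large $\alpha$.
\end{lem}
\begin{proof}
If (a) fails in every localization, then densely many combinations are countable unions of null sets. Gluing gives a diffuse function into $\omega$. Take a well-ordered a.e.\ decreasing sequence of such functions which cannot be prolonged. Its length is a limit, because $\lfloor n/2\rfloor$ is diffuse and a.e.\ smaller than $n$ whenever $n$ is diffuse. Pass to a cofinal subsequence $\langle n_\alpha:\alpha<\nu\rangle$ with $\nu$ regular.

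Call $B$ bad if some diffuse $m$ satisfies $m<n_\alpha$ a.e.\ on $B$ for every $\alpha$. If the bad combinations were dense, gluing would prolong the sequence. So we may localize until none is bad. Then for all $m$ and $B$ some set $\{\xi\in B:n_\alpha(\xi)\le m(\xi)\}$ is positive, and hence contains a combination.

For the last statement, take a maximal disjoint family of such combinations. It is countable, so the corresponding indices are bounded in $\nu$.
\end{proof}

We fix such a localization. In case (b) we use the following notation. Let $T=\bigcup_k\prod_{j<k}\kappa_j$, a tree of size $\kappa$ with $2^\kappa$ branches. A \emph{fan} is a countably infinite set of immediate successors of one node. There are $\kappa$ fans. A set $Z$ of branches \emph{passes through} a fan $W$ if every node of $W$ lies on a member of $Z$. A finitely branching subtree has at most $2^{\aleph_0}$ branches, so:
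\begin{equation}\label{pigeon}
\text{if the branches are divided into $\lambda$ classes, some class passes through a fan.}
\end{equation}

Choose pairwise distinct $A_t,A_{t,i}\in\sF$ for $t\in T$ and $i<\omega$. Let $\chi_t$ be the characteristic function of $A_t$. Let $e_t(\xi)$ be the least $i$ with $\xi\in A_{t,i}$, or $\omega$ if there is none. For $\alpha<\nu$, a fan $W$ and $\varepsilon<2$ put
$$N^\alpha_t=\{\xi:e_t(\xi)\ge n_\alpha(\xi)\},\qquad
P^\alpha_{W,\varepsilon}=\bigcup_{t\in W}\{\xi\in N^\alpha_t:\chi_t(\xi)=\varepsilon\}.$$

\begin{lem}\label{fan}
Each $N^\alpha_t$ is null. For all $W$, $\varepsilon$ and $B$, some $P^\alpha_{W,\varepsilon}\cap B$ is positive. If $\nu>\omega$, then $D\setminus P^\alpha_{W,\varepsilon}$ is null for all large $\alpha$.
\end{lem}
\begin{proof}
Given $B$, choose $i$ with $A_{t,i}$ not mentioned in $B$. Shrink $B\cap A_{t,i}$ so that $n_\alpha>i$ on it. The result misses $N^\alpha_t$.

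With the convention $\sup\emptyset=0$, put
$$m(\xi)=\min\bigl\{n_0(\xi),\ \sup\{e_t(\xi):t\in W,\ \chi_t(\xi)=\varepsilon\}\bigr\}.$$
This function is diffuse. Indeed, given $B$ and $j$, choose $t\in W$ none of whose sets is mentioned in $B$. We can shrink $B$ so that $\chi_t=\varepsilon$, $e_t>j$ and $n_0>j$ on it, and then $m>j$ there. If $1\le n_\alpha(\xi)\le m(\xi)$ then $\xi\in P^\alpha_{W,\varepsilon}$. Now apply Lemma \ref{coinit}.
\end{proof}

\begin{lem}\label{short}
In case \textup{(b)}, $\nu<\kappa$.
\end{lem}
\begin{proof}
Otherwise $\nu>\kappa$, since $\kappa$ is singular. So there is one $\alpha$ such that $D\setminus P^\alpha_{W,\varepsilon}$ is null for all $W$ and $\varepsilon$. For a branch $x$, put $\xi$ in $X_x$ if $\xi\in N^\alpha_{x\restriction k}$ for some $k$, and $\chi_{x\restriction k}(\xi)=1$ for the least such $k$.

Each $X_x$ contains or misses some combination. By \eqref{pigeon} there are $B$ and a set $Z$ passing through a fan $W$ such that either $B\subseteq X_x$ for all $x\in Z$, or $B\cap X_x=\emptyset$ for all $x\in Z$. Let $s$ be the node immediately below $W$, and let $\varepsilon<2$. Choose
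$$\xi\in B\cap P^\alpha_{W,\varepsilon}\setminus\bigcup_{k\le|s|}N^\alpha_{s\restriction k}.$$
Take $t\in W$ with $\xi\in N^\alpha_t$ and $\chi_t(\xi)=\varepsilon$, and take $x\in Z$ extending $t$. Then $\xi\in X_x$ exactly when $\varepsilon=1$. One of the two values of $\varepsilon$ contradicts the choice of $Z$.
\end{proof}

Say that a sequence $\langle O_k:k<\omega\rangle$ \emph{avoids} $\langle N_k:k<\omega\rangle$ if $O_k\cap N_k=\emptyset$ for all $k$.

\begin{lem}\label{dom}
There is a set $\sD$ of at most $\lambda$ sequences such that every $\omega$-sequence of null sets is avoided by a member of $\sD$. Moreover, for each $\langle O_k\rangle\in\sD$ there is a $C$ such that every $C\setminus O_k$ is null.
\end{lem}
\begin{proof}
In case (a) use the constant sequences of combinations. In case (b) use the sequences $O_k=\{\xi\in C:n_\alpha(\xi)>k\}$. There are at most $\lambda$ of them by Lemma \ref{short}. Given null sets $N_k$, the function
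$$m(\xi)=\min(\{k:\xi\in N_k\}\cup\{n_0(\xi)\})$$
is diffuse. If $n_\alpha\le m$ on $C$, then the corresponding sequence avoids $\langle N_k\rangle$.
\end{proof}

The next lemma adapts an argument of Kunen and Prikry \cite{KP} from ultrafilters to the density ideal, using the $\Delta$-system lemma.

\begin{lem}\label{step}
Let $\rho$ be regular and uncountable. If there is a diffuse $g:C\to\rho^+$, then there is a diffuse function from some combination $C'\subseteq C$ into $\rho$.
\end{lem}
\begin{proof}
Fix injections $j_\gamma:\gamma\to\rho$ for $\gamma<\rho^+$. For $\beta<\rho^+$ let $g_\beta(\xi)=j_{g(\xi)}(\beta)$ if $g(\xi)>\beta$, and let $g_\beta(\xi)=0$ otherwise. We are done if some $g_\beta$ is diffuse. If none is, choose $\eta_\beta<\rho$ and $B_\beta\subseteq C$ such that $g>\beta$ and $g_\beta<\eta_\beta$ on $B_\beta$.

By the $\Delta$-system lemma there are distinct $\beta_i$, for $i<\rho$, with a common value $\eta=\eta_{\beta_i}$ and with $B_{\beta_i}=C'\cap C_i$. Here $C'\subseteq C$, and $C'$ and the $C_i$ mention pairwise disjoint subsets of $\sF$. Since $j_{g(\xi)}$ is injective, each $\xi$ lies in $B_{\beta_i}$ for at most $|\eta|$ indices $i$. So
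$$h(\xi)=\sup\{i:\xi\in B_{\beta_i}\}<\rho.$$
Every combination inside $C'$ meets $B_{\beta_i}$ in a combination for all but finitely many $i$, and $h\ge i$ on that intersection. Hence $h$ is diffuse on $C'$.
\end{proof}

\begin{lem}\label{decomp}
Suppose $\kappa=\aleph_{\delta+\omega}$ and $\theta$ is a cardinal with $\aleph_\delta<\theta<\kappa$. Then there is a diffuse $g:D\to\theta$.
\end{lem}
\begin{proof}
Choose $\sF'\subseteq\sF$ of size $(2^\theta)^+$ and let $\pi(\xi)=\{A\in\sF':\xi\in A\}$. If $E\subseteq\wp(\sF')$ has size at most $\theta$, then $\pi^{-1}[E]$ is null. Indeed, given $B$, there are distinct $A,A'\in\sF'$, not mentioned in $B$, which belong to the same elements of $E$. Then $B\cap A\setminus A'$ misses $\pi^{-1}[E]$.

Fix $B$ and choose $E$ of least size $\theta'$ such that $B\cap\pi^{-1}[E]$ is positive. Then $\theta<\theta'\le2^{|\sF'|}<\kappa$, so $\theta'$ is a finite successor of $\theta$. Enumerating $E$ in type $\theta'$ gives a diffuse function from some $C\subseteq B$ into $\theta'$. Finitely many uses of Lemma \ref{step} give one from a smaller combination into $\theta$. Since $B$ was arbitrary, we can glue.
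\end{proof}

\begin{fact}[Shelah \cite{Shg}; see \cite{BM}]\label{pcf}
If $\kappa=\aleph_{\delta+\omega}$ is a strong limit, then $\prod_{k<\omega}\aleph_{\delta+k+1}$, ordered pointwise, has cofinality $2^\kappa$.
\end{fact}

\begin{thm}\label{gap}
Let $\kappa=\aleph_{\delta+\omega}$ be a strong limit and let $\kappa\le\lambda<2^\kappa$. No independent family of size $\lambda$, on any set, is maximal. Hence every dense subspace of the Cantor cube $2^\lambda$ is resolvable, and $\ii(\kappa)=2^\kappa$.
\end{thm}
\begin{proof}
Suppose there is such a maximal family. By Lemma \ref{local} we may work in the setting above. Choose diffuse $g_k:D\to\aleph_{\delta+k+1}$ by Lemma \ref{decomp}. For each $\langle O_k\rangle\in\sD$ choose points $\xi_k\in O_k$ and form the function $k\mapsto g_k(\xi_k)$.

Given $f\in\prod_k\aleph_{\delta+k+1}$, some member of $\sD$ avoids the null sets $\{\xi:g_k(\xi)\le f(k)\}$. Its function exceeds $f$ everywhere. So the product has cofinality at most $\lambda$, contradicting Fact \ref{pcf}.

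For a dense subspace of the cube, apply this to the traces of the sets $\{z:z(i)=1\}$, for $i<\lambda$. A set splitting all their combinations is dense and has dense complement. The value of $\ii(\kappa)$ follows from Lemma \ref{small}.
\end{proof}

By the result of \cite{JSS} quoted in the introduction, the interval cannot be extended to include $2^\kappa$. For other $\kappa$ we do not have Lemma \ref{decomp}, and we use the fans again.

\begin{thm}\label{general}
If $\kappa$ is an uncountable strong limit of countable cofinality, then $\ii(\kappa)\ge\min\{2^\kappa,\kappa^{+\omega_1}\}$.
\end{thm}
\begin{proof}
Suppose $\lambda=\ii(\kappa)$ is smaller. By Lemmas \ref{local} and \ref{small} we may work in the setting above, with $|D|=\kappa$ and all smaller sets null. Then $D$ is a countable union of null sets, so we are in case (b), and $\nu<\kappa$.

First suppose $\nu=\omega$. For each branch $x$ choose a member of $\sD$ avoiding the null sets $N_k=\bigcup_{\alpha,j\le k}N^\alpha_{x\restriction j}$. By \eqref{pigeon}, one $\langle O_k\rangle$ is chosen for all members of a set passing through a fan $W$. Let $j$ be the level of $W$, and let $C$ be as in Lemma \ref{dom}. For every $\alpha$ the set $P^\alpha_{W,0}$ misses $O_{\max\{\alpha,j\}}$, so $P^\alpha_{W,0}\cap C$ is null. This contradicts Lemma \ref{fan}.

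Now suppose $\nu>\omega$. For each cardinal $\mu\in[\kappa,\kappa^{+\omega_1})$ there is a family of at most $\mu$ sets, each of size ${<}\kappa$, such that every function $\nu\to\mu$ maps an unbounded subset of $\nu$ into one of them. This follows by induction on $\mu$. If $\mu$ is a successor, the function is bounded in $\mu$. If $\mu$ is a limit, then $\cf(\mu)=\omega$, so the function is bounded in $\mu$ on an unbounded subset of $\nu$.

Apply this with $\mu=\lambda$. Since $\kappa$ is a strong limit, we get at most $\lambda$ partial functions from $\nu$ to $\sD$, with unbounded domains, such that every total function extends one of them.

For each branch $x$ and each $\alpha$ choose $\sigma_x(\alpha)\in\sD$ avoiding $\langle N^\alpha_{x\restriction k}:k<\omega\rangle$. By \eqref{pigeon}, one of our partial functions $\sigma$ is extended by $\sigma_x$ for all $x$ in a set passing through a fan $W$. Let $j$ be the level of $W$. For each $\alpha$ in the domain of $\sigma$, the $j$th term of $\sigma(\alpha)$ is a positive set disjoint from $P^\alpha_{W,0}$. These $\alpha$ are unbounded in $\nu$, again contradicting Lemma \ref{fan}.
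\end{proof}

\begin{remark}\label{ggs}
The proof of $\mathfrak d_\kappa\le\ii(\kappa)$ in the arXiv version of \cite{GGS} imitates the proof of $\mathfrak d\le\ii$. From decreasing sets $C_n\subseteq\kappa$ and a function $g\in{}^\kappa\kappa$ it forms the union of the sets
$$E_n=\bigcup\{C_n\cap g(\beta):\alpha_n\le\beta<\alpha_{n+1}\},$$
where $\langle\alpha_n\rangle$ is cofinal in $\kappa$. It then makes countably many such unions disjoint by deleting finitely many sets $E_n$ from each. On $\omega$ the deleted sets are finite. Here $E_n=C_n$ whenever $g$ is unbounded on $[\alpha_n,\alpha_{n+1})$, and the deletion can remove everything.
\end{remark}

\begin{qstn}
Is $\ii(\kappa)=2^\kappa$ for every singular strong limit $\kappa$?
\end{qstn}

\end{document}
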